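\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Approximation of Floorplan Sizing in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of choosing a shape for each of $n$ rectangular modules, whose relative positions are fixed, so as to minimise the area of the layout. Stockmeyer [Inf.\ Control 1983] solved it for slicing floorplans and proved it strongly NP-hard for general ones. To the best of our knowledge, no approximation scheme has been known for the general case. We design a deterministic $(1+\eps)$-approximation working in $n^{\Oh(\log^3 n)}$ time for any constant $\eps>0$. Hence the problem is not APX-hard, unless NP has quasi-polynomial algorithms. One rounding step uses a greedy scan like that in the LIS sparsification of Gawrychowski and Janczewski [STOC 2021], but applies it to potentials that bound all chains from above, and not to the chains themselves.

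The algorithm handles any polylogarithmic number of constraints on weighted monotone chains, together with a cost that is not approximated at all. This also gives quasi-polynomial approximation schemes for the discrete time-cost tradeoff problem in planar project networks, with no violation of the budget, and for sum colouring of permutation graphs.
\end{abstract}

\section{Introduction}

Floorplan sizing is a classical problem of chip layout. We are given $n$ rectangular modules, each with a finite list of admissible shapes (pairs of a positive width and height), and a topology prescribing their relative positions. We seek one shape for every module so that the bounding box of the tightest layout has the smallest area.

A general way to specify the topology is a \emph{sequence pair}~\cite{MFNK}. Every module $p$ is represented by a point $(x_p,y_p)$, with no coordinate repeated. For $x_p<x_q$, module $p$ must be placed to the left of $q$ if $y_p<y_q$, and above $q$ otherwise. The width of the tightest layout is then the largest total width of an increasing chain of points, and its height is the largest total height of a decreasing chain. Floorplans given as dissections of a rectangle are a special case (see Section~\ref{sec:prel}). Thus evaluating a choice of shapes amounts to two weighted instances of the longest increasing subsequence (LIS) problem, and we need to choose the weights so that both answers are small.

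\paragraph{Exact algorithms.}
Stockmeyer~\cite{Sto} gave a polynomial algorithm for \emph{slicing} floorplans, which are obtained by recursively cutting a rectangle in two. He also proved that general floorplans are strongly NP-hard, even when the only freedom is to rotate each module. Later work includes branch and bound for general floorplans~\cite{WKC} and pseudo-polynomial algorithms for hierarchical floorplans of bounded order~\cite{PSL}. If every module can take a continuous range of shapes of a given area, the problem becomes a geometric program and can be solved numerically~\cite{YCLW}.

\paragraph{Approximation.}
For discrete shapes, standard threshold rounding (compare~\cite{Sku}) gives a factor of $4+\eps$. We guess the width and the height, and let a linear program choose a convex combination $(\bar w,\bar h)$ of the shapes of every module. Some shape then satisfies $w/\bar w+h/\bar h\le 2$, so both dimensions at most double. We are not aware of an approximation scheme for general floorplans, nor of a proof of APX-hardness. It is natural to ask whether some constant factor is NP-hard to achieve.

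\paragraph{Related work.}
Gawrychowski and Janczewski~\cite{GJ} maintain a $(1+\eps)$-approximation of LIS in polylogarithmic time per update. Their main tool, LIS sparsification, is a greedy scan that discards most chains at a small relative loss. It is applied in every dyadic rectangle, so that few stored chains cross the middle line, and their recursion halves a rectangle both vertically and horizontally. Our rounding step uses a similar greedy scan, in a setting in which the weights are not known. Enumerating coarse descriptions of a solution on the lines of a recursive partition follows Arora~\cite{Aro}, and geometrically spaced portals on a separator are familiar from planar distance oracles~\cite{Tho}.

\paragraph{Our results.}
We answer the above question in the negative, unless NP has quasi-polynomial algorithms. All running times omit a factor polynomial in the length of the input, and $\eps\in(0,1]$.

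\begin{theorem}\label{th:main}
There is a deterministic $(1+\eps)$-approximation algorithm for floorplan sizing working in $(n/\eps)^{\Oh(\eps^{-1}\log^3 n)}$ time.
\end{theorem}

In fact, we approximate the whole tradeoff between the width and the height, so the same holds for the perimeter. By strong NP-hardness, a fully polynomial scheme would imply $\mathrm{P}=\mathrm{NP}$. We stress that our scheme is quasi-polynomial, and we do not settle whether a polynomial one exists.

\paragraph{Project networks and colourings.}
In the discrete time-cost tradeoff problem, the edges of an acyclic network are jobs, each with a list of (duration, cost) alternatives. Given a budget, we want to minimise the length of the longest path. For general networks, Skutella~\cite{Sku} gave an approximation ratio logarithmic in the range of the durations, and there is no polynomial scheme unless $\mathrm{P}=\mathrm{NP}$, even if the budget may be slightly exceeded~\cite{DW}. A \emph{planar $st$-graph} is a plane acyclic network with one source and one sink, both on the outer face.

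\begin{theorem}\label{th:tct}
For a planar $st$-graph with $n$ jobs, a solution that respects the budget and has duration at most $1+\eps$ times the optimum can be found in $(n/\eps)^{\Oh(\eps^{-1}\log^3 n)}$ time.
\end{theorem}

In sum colouring we seek a proper colouring by positive integers with the smallest sum. For permutation graphs, the best ratio that we know of is $1.796$~\cite{HKS}.

\begin{theorem}\label{th:sum}
Sum colouring of a permutation graph on $n$ vertices can be $(1+\eps)$-approximated in $(n/\eps)^{\Oh(\eps^{-3}\log^5 n)}$ time.
\end{theorem}

\paragraph{Overview of our approach.}
We draw the points on a grid, so that chains become monotone paths. An upper bound on the weight of all such paths is witnessed by a potential, which is monotone along every row and column. A greedy scan rounds the potential along the middle line of a dyadic box to a step function with polylogarithmically many steps. If this could be done throughout a recursive partition of the grid, dynamic programming could enumerate all the step functions.

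The difficulty is that a path pays for the rounding at every line that it crosses, and it may cross linearly many. We overcome this by rounding more finely near the centre and the ends of each line, and by choosing the direction in which each box is halved. Fix a distribution over the paths. We prove that, in every box, the expected payment for one of the two directions is bounded by a certain area. These areas add up to a constant over all boxes of the same size. By the minimax theorem, one fractional choice of directions is then good for all paths at once, and a choice between two directions is easy to round.

This leaves a circularity. The payments change the potentials, and the new potentials might need different directions. We resolve it with Kakutani's fixed point theorem. Both theorems are used only in the analysis.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prel} defines a selection problem on the grid that captures all three applications. In Section~\ref{sec:spars} we sparsify potentials and bound the resulting loss. The algorithm is described in Section~\ref{sec:alg} and analysed in Section~\ref{sec:analysis}. In Section~\ref{sec:app} we derive Theorems~\ref{th:main}--\ref{th:sum}.

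\section{Preliminaries}\label{sec:prel}

Logarithms are binary. Let $N=2^L$ with $L\ge1$, and consider the grid graph on $V=\{1,\ldots,N\}^2$. In the \emph{rising} orientation its edges are directed right and up. In the \emph{falling} orientation they are directed right and down.

\begin{definition}
An instance of the \emph{selection problem} has $d\ge1$ constraints, each either rising or falling, and a nonempty list of options for every vertex. An option has a cost and $d$ weights, all nonnegative rationals. A \emph{selection} picks an option for every vertex, and its cost is the sum of their costs. A \emph{$j$-path} is a directed path in the orientation of constraint $j$. The $j$-th \emph{load} of a selection is the largest sum of the $j$-th weights over the vertices of a $j$-path. A selection is \emph{feasible} if all its loads are at most $1$.
\end{definition}

Sections~\ref{sec:spars}--\ref{sec:analysis} prove the following.

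\begin{theorem}\label{th:grid}
In $(N/\eps)^{\Oh(d^2\eps^{-1}\log^3N)}$ time we can either conclude that no selection is feasible, or find a selection with all loads at most $1+\eps$ whose cost does not exceed the cost of any feasible selection.
\end{theorem}

By decreasing $\eps$ at most twofold, we assume that $1/\eps$ is an integer. We set
\[
\delta=\frac{\eps}{32dL^2},\qquad \eta=\frac{\eps}{8N},\qquad m=\frac{8L}{\delta}.
\]

\paragraph{Boxes, cuts and arms.}
A \emph{box} is a set $I\times J\subseteq V$, where both $I$ and $J$ have the form $\{i2^k+1,\ldots,(i+1)2^k\}$, not necessarily with the same $k$. If $|I|\ge2$, its \emph{vertical cut} consists of the edges joining its left half to its right half. If $|J|\ge2$, its \emph{horizontal cut} is defined analogously.

A box is \emph{fat} if it has both cuts. We split each cut of a fat box in the middle into two \emph{arms}, so four arms meet at its centre. A box with just one cut is \emph{thin}. Its cut is a single edge, which we regard as one arm. Fat boxes come in $L^2$ sizes, and the boxes of each size partition $V$.

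\paragraph{Planar $st$-graphs.}
For edges $e,e'$ of a planar $st$-graph, write $e\uparrow e'$ if some directed path contains $e$ before $e'$. Write $e\to e'$ if the same holds in the dual $st$-graph, directed from left to right. Any two distinct edges are related by exactly one of these relations, in exactly one order, and both ${\uparrow}\cup{\to}$ and ${\uparrow}\cup{\leftarrow}$ are linear orders~\cite{TP}. Using the ranks in these orders as coordinates, we represent the edges by points. Increasing chains are then the subsets of directed paths, and decreasing chains are the subsets of dual directed paths.

A dissection floorplan is described by a planar $st$-graph with one edge per module, where the width is the longest path in the graph and the height is the longest path in its dual. Hence it is also described by a sequence pair.

\paragraph{Fixed points.}
We use Kakutani's theorem~\cite{Kak} in the following form. Let $K$ be a nonempty compact convex subset of a Euclidean space, and let $\Gamma$ map each point of $K$ to a nonempty convex subset of $K$. If the graph of $\Gamma$ is closed, then $\Phi\in\Gamma(\Phi)$ for some $\Phi\in K$.

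\section{Potentials and Sparsification}\label{sec:spars}

\begin{definition}
A \emph{potential} is a tuple $\Phi=(\Phi_1,\ldots,\Phi_d)$ of functions $V\to[0,2]$, where $\Phi_j$ is nondecreasing along every $j$-path. For an edge $e$, let $\Phi_j(e)$ be the value at its tail in the orientation of constraint $j$. For an arm $\alpha$ with consecutive edges $e_1,\ldots,e_r$, the \emph{spread} of $e\in\alpha$ is
\[
s_j(\alpha,e)=\min\bigl(|\Phi_j(e)-\Phi_j(e_1)|,\ |\Phi_j(e)-\Phi_j(e_r)|\bigr).
\]
\end{definition}

The tails of $e_1,\ldots,e_r$ are consecutive vertices of a row or a column, so the sequence $\Phi_j(e_1),\ldots,\Phi_j(e_r)$ is monotone. We first round it with an error proportional to the spread. Then we show that the cuts can be chosen so that no path collects much spread.

\subsection{Greedy rounding}

A \emph{block} of a sequence is a maximal run of equal entries. Algorithm~\ref{alg:greedy} starts a new block only when the current value is no longer an upper bound. It is the counterpart for potentials of the greedy procedure of~\cite{GJ}.

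\begin{algorithm}[h]
\begin{algorithmic}[1]
\Function{Sparsify}{$\varphi_1\le\ldots\le\varphi_r$}
\State $\ell\gets-\infty$
\For{$i=1,\ldots,r$}
\State $s_i\gets\min(\varphi_i-\varphi_1,\varphi_r-\varphi_i)$
\If{$\varphi_i>\ell$}
\State $\ell\gets$ the largest multiple of $\eta$ not exceeding $\varphi_i+\delta s_i+2\eta$
\EndIf
\State $\ell_i\gets\ell$
\EndFor
\State \Return $\ell_1,\ldots,\ell_r$
\EndFunction
\end{algorithmic}
\caption{Rounding a potential along an arm.}\label{alg:greedy}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Given numbers from $[0,2]$, Algorithm~\ref{alg:greedy} returns a sequence of multiples of $\eta$ that has at most $m/2$ blocks and satisfies $\varphi_i\le\ell_i\le\varphi_i+\delta s_i+2\eta$ for all $i$.
\end{lemma}
\begin{proof}
The lower bound is immediate. The upper bound holds at the start of every block, and hence everywhere, because $\varphi_i+\delta s_i$ is nondecreasing in $i$ for $\delta\le1$.

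If consecutive blocks start at $i$ and $i'$, then $\varphi_{i'}>\ell_i>\varphi_i+\delta s_i+\eta$. Consider the quantity $s_i+\eta/\delta$ at the starts of blocks. Among the starts with $s_i=\varphi_i-\varphi_1$, it grows by a factor of at least $1+\delta$ in every step. Among the remaining starts, every step multiplies it by at most $1-\delta\le1/(1+\delta)$. It always lies in $[\eta/\delta,2+\eta/\delta]$, and $1+2\delta/\eta\le1+N/2\le N$. Thus there are at most $2(1+\log_{1+\delta}N)\le2(1+L/\delta)\le m/2$ blocks.
\end{proof}

\subsection{One of the two cuts is cheap}

It is convenient to work in the continuous plane. Throughout this subsection, $f$ and $g$ are continuous functions on a closed square $S$. The function $f$ is strictly increasing in the first coordinate and strictly decreasing in the second, while $g$ is strictly increasing in both. For a closed axis-parallel rectangle $R\subseteq S$, let $A(R)$ be the area of its image under $z\mapsto(f(z),g(z))$.

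\begin{lemma}\label{lem:area}
For any finite family of rectangles with disjoint interiors,
\[
\sum_RA(R)\le(\max f-\min f)(\max g-\min g).
\]
\end{lemma}
\begin{proof}
For any two distinct points, one is weakly to the left of the other. If it is also weakly below, their values of $g$ differ, and otherwise their values of $f$ differ. So the map is injective, and the images of two rectangles intersect only in the image of an axis-parallel segment. This image is the graph of a continuous function and has zero area.
\end{proof}

Let $\alpha$ be an axis-parallel segment with endpoints $a,b$. Both functions are strictly monotone along $\alpha$. For $z\in\alpha$, let $s_g(z)=\min(|g(z)-g(a)|,|g(z)-g(b)|)$, and define $s_f$ in the same way. The \emph{price} of $\alpha$ is
\[
P(\alpha)=\int_\alpha s_g\,|df|+\int_\alpha s_f\,|dg|.
\]
The arms of a rectangle are the four segments joining its centre to the midpoints of its sides.

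\begin{lemma}\label{lem:cross}
In every rectangle $R$, either the two vertical arms or the two horizontal arms have total price at most $2A(R)$.
\end{lemma}
\begin{proof}
An \emph{$f$-curve} is a nonempty level set of $f$ in $R$. By continuity and strict monotonicity, it is the graph of a continuous strictly increasing function on a closed interval, possibly a single point. It starts on the left or bottom side of $R$ and ends on the right or top side. For an $f$-curve $C$, the set $g(C)$ is an interval. By Fubini's theorem, its length integrated over all levels of $f$ is $A(R)$. The $g$-curves are decreasing and have the symmetric properties.

We will use three symmetries. A reflection of the second coordinate exchanges the roles of $f$ and $g$. Exchanging the coordinates and negating $f$ swaps vertical and horizontal arms. Finally, we may rotate by $180^\circ$ and negate both functions.

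Say that an $f$-curve $C$ is \emph{trapped} by an arm with endpoints $a,b$ if it meets the arm and $g(C)$ lies strictly between $g(a)$ and $g(b)$. Trapped $g$-curves are defined symmetrically. If an $f$-curve $C$ meets an arm at $z$ and is not trapped by it, then $g(C)$ contains $g(z)$ and one of $g(a),g(b)$. Hence $s_g(z)$ is at most the length of $g(C)$.

Suppose that no curve is trapped by a vertical arm. Every curve meets the vertical middle line at most once, so integrating over the levels bounds the total of $\int s_g|df|$ over both vertical arms by $A(R)$. The same bound holds for $\int s_f|dg|$, and we are done. The horizontal arms are symmetric. It remains to rule out that some curve $C$ is trapped by a vertical arm and some curve $C'$ is trapped by a horizontal arm.

We claim that $C$ avoids the top and bottom sides of $R$. By symmetry, let $C$ be an $f$-curve, and let $a$ be the lower endpoint of the arm. As $C$ is increasing and meets the arm, a point $u\in C$ on the bottom side would be weakly to the left of $a$ and weakly below it. Then $g(u)\le g(a)$, a contradiction. The top side is symmetric.

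So $C$ joins the left side to the right side. Likewise, $C'$ avoids these two sides and joins the bottom to the top. Therefore $C\neq C'$, and the curves share a point $z^*$. In particular, they are not level sets of the same function.

Using the symmetries, assume that $C$ is an $f$-curve trapped by the upper arm and $C'$ is a $g$-curve. Let $z_0$ be the centre of $R$. From $z^*\in C$ we get
\[
g(z^*)>g(z_0)\qquad\text{and}\qquad f(z^*)\le f(z_0).
\]
By the first inequality, $C'$ meets the horizontal middle line to the right of $z_0$, so it is trapped by the right arm. But then $f>f(z_0)$ on the whole of $C'$, which contradicts the second inequality.
\end{proof}

\subsection{Choosing the cuts}

A \emph{fractional choice} $\rho$ assigns to the two cuts $c$ of each fat box $R$ nonnegative numbers $\rho_{R,c}$ summing to $1$. Given a potential $\Phi$, the $j$-th \emph{toll} of an edge $e$ is
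\[
t_j(e;\Phi,\rho)=\sum_{(R,c)\,:\,e\in c}\rho_{R,c}\cdot s_j(\alpha,e),
\]
where $R$ ranges over all fat boxes and $\alpha$ is the arm of $c$ containing $e$. The rest of this section proves the following.

\begin{theorem}\label{th:toll}
For every potential $\Phi$ there is a fractional choice $\rho$ such that, for every $j$, the $j$-th tolls on any $j$-path sum to at most $8dL^2$.
\end{theorem}

The tolls are linear in $\rho$. By the minimax theorem, it is enough to fix a probability distribution $\mu$ over the pairs $(j,Q)$, where $Q$ is a $j$-path, and find $\rho$ under which the expected sum is at most $8dL^2$. For an arm $\alpha$, define
\[
\mu(\alpha)=\sum_{(j,Q)}\mu(j,Q)\sum_{e\in Q\cap\alpha}s_j(\alpha,e).
\]

Let $S=[\frac12,N+\frac12]^2$, and identify a box with the union of the unit squares centred at its vertices. An arm $\alpha$ of a fat box then corresponds to an arm $\bar\alpha$ of this rectangle, passing through the midpoints of the edges of $\alpha$.

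\begin{lemma}\label{lem:extend}
There are functions $f,g$ on $S$ as in the previous subsection such that $(\max f-\min f)(\max g-\min g)\le4$ and $\mu(\alpha)\le d\cdot P(\bar\alpha)$ for every arm $\alpha$ of every fat box.
\end{lemma}
\begin{proof}
We define auxiliary functions at the points of $S$ whose coordinates are multiples of $1/4$, and extend them to $S$ by bilinear interpolation. This preserves monotonicity in each coordinate.
\begin{itemize}
\item $\tilde\Phi_j(z)$ is the value of $\Phi_j$ at the vertex nearest to $z$. Ties are broken to the left, and also downwards if $j$ is rising or upwards if $j$ is falling.
\item For rising $j$ and a $j$-path $Q$, let $U_{j,Q}(z)$ be $1$ if $Q$ has a vertex strictly to the left of $z$ and strictly above it, and $0$ otherwise. For falling $j$, replace ``above'' with ``below''.
\end{itemize}
For $z=(\xi,\zeta)$, let
\begin{align*}
f(z)&=\frac1d\sum_{j\text{ falling}}\tilde\Phi_j(z)+\sum_{(j,Q):\,j\text{ rising}}\mu(j,Q)\,U_{j,Q}(z)+\frac{\xi-\zeta}{4N},\\
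g(z)&=\frac1d\sum_{j\text{ rising}}\tilde\Phi_j(z)+\sum_{(j,Q):\,j\text{ falling}}\mu(j,Q)\,U_{j,Q}(z)+\frac{\xi+\zeta}{4N}.
\end{align*}
Every summand is weakly monotone in the required directions, and the last ones are strictly monotone. The lengths of the ranges of $f$ and $g$ sum to at most $2+1+1=4$, so their product is at most $4$.

For an edge $e$, let $\bar e$ be the segment of length $1/2$ perpendicular to $e$ and centred at its midpoint. The segments $\bar e$ for $e\in\alpha$ are disjoint parts of $\bar\alpha$. They have two properties.

First, $\tilde\Phi_j$ equals $\Phi_j(e)$ on the whole of $\bar e$, because the ties are broken towards the tail of $e$.

Second, if a $j$-path $Q$ uses $e$, then $U_{j,Q}$ changes by $1$ along $\bar e$. Indeed, let $j$ be rising. If $e$ goes from $(x,y)$ to $(x+1,y)$, then $U_{j,Q}$ is $1$ at $(x+\frac12,y-\frac14)$ and $0$ at $(x+\frac12,y+\frac14)$. If $e$ goes from $(x,y)$ to $(x,y+1)$, then it is $1$ at $(x+\frac14,y+\frac12)$ and $0$ at $(x-\frac14,y+\frac12)$. The falling case is a reflection.

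All summands of $g$ are monotone in the same direction along $\bar\alpha$. Thus the first property gives $s_g\ge s_j(\alpha,e)/d$ on $\bar e$ for every rising $j$. All summands of $f$ are also monotone in the same direction along $\bar\alpha$, so by the second property
\[
\int_{\bar e}s_g\,|df|\ \ge\sum_{(j,Q):\,j\text{ rising}}\mu(j,Q)\int_{\bar e}s_g\,|dU_{j,Q}|\ \ge\ \frac1d\sum_{(j,Q):\,j\text{ rising},\ e\in Q}\mu(j,Q)\,s_j(\alpha,e).
\]
Symmetrically, $\int_{\bar e}s_f|dg|$ accounts for the falling constraints. Summing over $e\in\alpha$ finishes the proof.
\end{proof}

In every fat box $R$, we now let $\rho$ put weight $1$ on the cut provided by Lemma~\ref{lem:cross}. By Lemma~\ref{lem:extend}, this box contributes at most $2d\cdot A(R)$ to the expected sum of tolls. By Lemma~\ref{lem:area}, all boxes of one size contribute at most $8d$. There are $L^2$ sizes, so Theorem~\ref{th:toll} follows.

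\section{The Algorithm}\label{sec:alg}

We attach dangling edges to the boundary of the grid, so that every vertex has an edge in each of the four directions. In either orientation, every vertex then has two incoming and two outgoing edges.

Let $\Lambda$ be the set of multiples of $\eta$ in $[0,1+\eps]$. It contains $1+\eps$ and has $\Oh(N/\eps)$ elements. A \emph{labelling} assigns to each edge $e$ labels $\ell_1(e),\ldots,\ell_d(e)\in\Lambda$. On a dangling edge, $\ell_j$ is fixed to $0$ if the edge enters the grid in the orientation of constraint $j$, and to $1+\eps$ if it leaves the grid. An option with weights $w_1,\ldots,w_d$ at a vertex $v$ is \emph{consistent} with the labelling if
\begin{equation}\label{eq:cons}
\ell_j(e)+w_j\le\ell_j(e')
\end{equation}
for every $j$, every edge $e$ entering $v$ and every edge $e'$ leaving $v$ in the orientation of constraint $j$. The labels on a sequence of edges are \emph{sparse} if each $\ell_j$ has at most $m$ blocks on it.

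A \emph{hierarchy} recursively halves $V$ along cuts until single vertices remain. Every non-dangling edge belongs to exactly one of its cuts.

\begin{definition}
A \emph{certificate} consists of a hierarchy, a labelling that is sparse on every cut of the hierarchy, and a selection whose options are all consistent with the labelling. Its cost is the cost of the selection.
\end{definition}

\paragraph{Dynamic programming.}
We find the cheapest certificate. A \emph{side} of a box is the sequence of edges sticking out of it in one of the four directions. A state consists of a box $R$ and sparse labels on each of its four sides. Its value is computed as follows.
\begin{itemize}
\item If $R$ is a single vertex, the value is the cost of its cheapest consistent option, or $\infty$ if there is none.
\item Otherwise, we try every cut of $R$ and all sparse labels on it, and minimise the sum of the values of the two halves.
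\end{itemize}
Each side of a half is the cut, a side of $R$, or a half of a side of $R$. So its labels are sparse, and the recursion is well defined. The two halves interact only through the labels on the cut. By induction, the value of $V$ with the fixed labels on the dangling edges is the smallest cost of a certificate. If this value is finite, we trace back and return the selection. Otherwise we report that no selection is feasible.

\section{Analysis of the Algorithm}\label{sec:analysis}

Theorem~\ref{th:grid} follows from the three lemmas of this section.

\paragraph{Approximation factor.}
We first check that a certificate bounds the loads.

\begin{lemma}
The selection in any certificate has all loads at most $1+\eps$.
\end{lemma}
\begin{proof}
Extend a $j$-path by an incoming edge at its first vertex and an outgoing edge at its last vertex. Summing~\eqref{eq:cons} over its vertices bounds its weight by a difference of two labels from $[0,1+\eps]$.
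\end{proof}

The converse direction is where we need a potential that pays for its own rounding.

\begin{lemma}
Every feasible selection is a part of some certificate.
\end{lemma}
\begin{proof}
Let $w_j(v)$ be the weights of the selection. Let $K$ be the set of all potentials, which is nonempty, compact and convex. For $\Phi\in K$, let $\Gamma(\Phi)$ consist of all $\Phi'$ for which there is a fractional choice $\rho$ such that, for every $j$,
\begin{align}
&w_j(v)\le\Phi'_j(v)\le1+\eps&&\text{for every vertex }v,\label{eq:v}\\
&\Phi'_j(u)+2\delta\,t_j(e;\Phi,\rho)+2\eta\le\Phi'_j(v)-w_j(v)&&\text{for every edge }e=(u,v).\label{eq:e}
\end{align}
Here the edges are non-dangling and oriented as in constraint $j$. We verify the assumptions of Kakutani's theorem.
\begin{itemize}
\item Any such $\Phi'$ is a potential, so $\Gamma(\Phi)\subseteq K$.
\item For fixed $\Phi$ the inequalities are linear in $(\Phi',\rho)$, so $\Gamma(\Phi)$ is convex.
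\item The tolls are continuous in $(\Phi,\rho)$ and $\rho$ ranges over a compact set, so the graph of $\Gamma$ is closed.
\item To see that $\Gamma(\Phi)$ is nonempty, take $\rho$ from Theorem~\ref{th:toll}. Give every vertex $v$ length $w_j(v)$ and every edge $e$ length $2\delta t_j(e;\Phi,\rho)+2\eta$. Let $\Phi'_j(v)$ be the length of the longest $j$-path ending at $v$. Then~\eqref{eq:e} and the lower bound in~\eqref{eq:v} hold. The selection is feasible and a path has fewer than $2N$ edges, so $\Phi'_j(v)\le1+16\delta dL^2+4N\eta=1+\eps$.
\end{itemize}
Hence there are $\Phi$ and $\rho$ satisfying~\eqref{eq:v} and~\eqref{eq:e} with $\Phi'=\Phi$.

We build the hierarchy from the top. A fat box $R$ is halved along a cut $c$ with $\rho_{R,c}\ge1/2$, and a thin box along its only cut. If $e$ lies on an arm $\alpha$ of a cut of the hierarchy, then $2t_j(e;\Phi,\rho)\ge s_j(\alpha,e)$. For a fat box this follows from the choice of $c$, and for a thin box the spread is zero.

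On each such arm and for each $j$, we obtain the labels by applying Lemma~\ref{lem:greedy} to the values $\Phi_j(e)$, reversing their order if necessary. A cut has at most two arms, so its labels are sparse. For every edge $e=(u,v)$ on an arm $\alpha$, inequality~\eqref{eq:e} gives
\[
\Phi_j(u)\le\ell_j(e)\le\Phi_j(u)+\delta s_j(\alpha,e)+2\eta\le\Phi_j(v)-w_j(v).
\]
In particular, $\ell_j(e)\in\Lambda$. Every edge entering $v$ now has label at most $\Phi_j(v)-w_j(v)$, and every edge leaving $v$ has label at least $\Phi_j(v)$. By~\eqref{eq:v}, this also holds for the dangling edges. Thus~\eqref{eq:cons} is satisfied at every vertex.
\end{proof}

\paragraph{Time complexity.}
It remains to count the states.

\begin{lemma}
The cheapest certificate is found in $(N/\eps)^{\Oh(d^2\eps^{-1}\log^3N)}$ time.
\end{lemma}
\begin{proof}
A sequence of length at most $N$ with at most $m$ blocks is determined by $m$ pairs of a position and a value. Thus there are at most $(N|\Lambda|)^{dm}$ ways to put sparse labels on a side or a cut. There are fewer than $4N^2$ boxes, and a transition is determined by a box, a direction, and the labels on four sides and one cut. This gives $\Oh(N^2(N|\Lambda|)^{5dm})$ transitions, where $m=256dL^3/\eps$. Each takes polynomial time.
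\end{proof}

\section{Floorplans, Project Networks and Colourings}\label{sec:app}

In each application we have $n\ge2$ points with distinct coordinates in $\{1,\ldots,n\}$. We place them in a grid with $n\le N<2n$, and give every other vertex a single option with zero cost and zero weights. The points on a rising path form an increasing chain, and every increasing chain lies on a rising path. So a rising load is the weight of the heaviest increasing chain, and similarly a falling load is the weight of the heaviest decreasing chain. Below we obtain ratios $(1+\eps)^{\Oh(1)}$, which is enough after dividing $\eps$ by a constant.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix any choice of shapes, with bounding box $W^*\times H^*$. If $w$ is the largest chosen width, then $w\le W^*\le nw$. Consider the candidates $w(1+\eps)^i$, where $w$ ranges over all listed widths and $0\le i\le\lceil\log_{1+\eps}n\rceil$. One of them, say $W$, satisfies $W^*\le W\le(1+\eps)W^*$. We define candidates $H$ for the height in the same way.

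For every pair of candidates $(W,H)$ we apply Theorem~\ref{th:grid} with one rising and one falling constraint. A shape $(w,h)$ becomes an option with zero cost and weights $(w/W,h/H)$. For the right pair the fixed choice is feasible, so we obtain a layout of width at most $(1+\eps)^2W^*$ and height at most $(1+\eps)^2H^*$. The computed layouts therefore approximate every achievable bounding box, and we return the one with the smallest area.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tct}]
We represent the jobs by points as in Section~\ref{sec:prel}, so the duration of the project is the weight of the heaviest increasing chain. Whether duration zero is affordable can be checked directly. Otherwise, we generate candidates $T$ for the optimal duration $T^*$ as above. For each of them we apply Theorem~\ref{th:grid} with one rising constraint, where an alternative with duration $t$ and cost $c$ becomes an option with weight $t/T$ and cost $c$.

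When $T^*\le T\le(1+\eps)T^*$, the optimal solution is feasible. The returned selection is then no more expensive and has duration at most $(1+\eps)^2T^*$. We output the shortest of the returned selections that respect the budget.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sum}]
The vertices of a permutation graph are points, and its cliques are the decreasing chains. Let $k_0=0$ and $k_i=\lfloor(1+\eps)k_{i-1}\rfloor+1$, and let $d=\Oh(\eps^{-1}\log n)$ be the first index with $k_d\ge n$. We use $d$ falling constraints and give every point $d$ options. Option $i$ has cost $k_i$, weight $1/(k_i-k_{i-1})$ in constraint $i$, and weight zero in the others.

Take an optimal colouring, which uses colours at most $n$ and has sum $\mathrm{OPT}$. For a point of colour $q\in(k_{i-1},k_i]$ select option $i$, and note that $k_i\le(1+\eps)q$. The colours in a clique are distinct, so this selection is feasible. Its cost is at most $(1+\eps)\mathrm{OPT}$.

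In the selection returned by Theorem~\ref{th:grid}, the points with option $i$ contain no decreasing chain longer than $(1+\eps)(k_i-k_{i-1})$. We colour them with at most that many new colours, according to the length of the longest such chain ending at each point. Processing $i=1,\ldots,d$ in order, the points with option $i$ receive colours at most $(1+\eps)k_i$. The sum is thus at most $(1+\eps)^2\mathrm{OPT}$.
\end{proof}

\section{Conclusions and Open Problems}

We showed that a bound on all weighted chains in the plane has, up to a factor of $1+\eps$, a recursive certificate with polylogarithmically many values on every cut. This gives a quasi-polynomial approximation scheme for sizing arbitrary floorplans, and for two other problems in which the weights of chains are being chosen.

The main remaining question is whether these problems admit polynomial schemes. Our exponent has three sources: we pay tolls for all $\log^2N$ sizes of boxes, the rounding is refined over $\log N$ scales towards the ends of an arm, and every block is specified by $\Theta(\log(N/\eps))$ bits. A polynomial scheme of the same form would have to describe a whole cut with $\Oh(\log N)$ bits. It would also be interesting to extend Theorem~\ref{th:tct} to planar networks whose source and sink do not share a face.

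\end{document}
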